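\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\lpk}{lpk}
\DeclareMathOperator{\udr}{udr}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\U}{\mathtt{U}}
\newcommand{\D}{\mathtt{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vl}{\mathbf{l}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\bst}{\overline{\st}}

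\title{Optimal plethystic formulas for descent patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gessel and Zhuang expressed the distributions of peaks, left peaks, descents, and up-down runs over a symmetric set of permutations as single sums of plethystic substitutions. We give a plethystic formula for the joint distribution of all descent patterns of length at most $m$. It has $2^{m-1}-1$ summation indices, and we prove that this number is optimal. For $m=2$ the symmetry hypothesis can be dropped. We also prove a converse. Unless a combination of pattern counts is, up to a bounded error, a combination of descents, peaks, and length, it needs at least quadratically many substitutions on symmetric sets and exponentially many on arbitrary sets. This classifies the shuffle-compatible pattern statistics up to a bounded error. Finally, the joint distribution of peaks, descents, and major index needs $2^{\Theta(\sqrt n)}$ substitutions.
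\end{abstract}

\noindent{\small\textbf{Keywords:} permutation statistics, descent patterns, peaks, major index, plethysm, shuffle-compatibility}

\tableofcontents

\section{Introduction}

The \emph{descent word} of a permutation $\pi\in\Sn$ is the word $w(\pi)=w_1\cdots w_{n-1}$ with $w_i=\D$ if $\pi(i)>\pi(i+1)$ and $w_i=\U$ otherwise. We regard functions of words as functions of permutations. The \emph{descent number} $\des$ counts the letters $\D$, the \emph{major index} $\maj$ adds up their positions, and the \emph{peak number} $\pk$ counts the factors $\U\D$.

Each set $\Pi\subseteq\Sn$ has a quasisymmetric generating function $Q(\Pi)$, and we call $\Pi$ \emph{symmetric} if $Q(\Pi)$ is a symmetric function. Conjugacy classes and inverse descent classes are examples \cite{GR}. Gessel \cite{G84} showed that
\begin{equation}\label{e-maj}
\frac{\sum_{\pi\in\Pi}t^{\des(\pi)+1}q^{\maj(\pi)}}{(1-t)(1-tq)\cdots(1-tq^n)}=\sum_{k\ge0}Q(\Pi)(q^{k-1},\dots,q,1)\,t^k .
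\end{equation}
The main theorem of Gessel and Zhuang \cite[Theorem 3.1]{GZ20} is a counterpart for peaks. If $\Pi$ is symmetric, then
\begin{equation}\label{e-GZ}
\frac1{1+y}\Bigl(\frac{1+yt}{1-t}\Bigr)^{n+1}\sum_{\pi\in\Pi}\tilde y^{\,\pk(\pi)+1}\tilde t^{\,\des(\pi)+1}=\sum_{k\ge0}\Theta_{y,k}(Q(\Pi))\,t^k,
\end{equation}
where $\tilde y=\frac{(1+y)^2t}{(y+t)(1+yt)}$, $\tilde t=\frac{y+t}{1+yt}$, and $\Theta_{y,k}$ is the substitution $p_j\mapsto k(1-(-y)^j)$. They prove similar formulas for the left peak number $\lpk$ and the number of up-down runs $\udr$ \cite[Theorems 3.4 and 3.7]{GZ20}. Each substitution is a ring homomorphism, so it can be applied to generating functions that are given as products. This has led to results on cycle type \cite{GZ20}, two-sided statistics \cite{GZ23}, and shelf shuffles \cite{Tri}.

We ask which other statistics have such formulas, whether symmetry is needed, and whether $\pk$ and $\maj$ can be counted together. For a word $v$, which we call a \emph{pattern}, let $\occ_v(w)$ be the number of occurrences of $v$ as a factor of $w$. The empty pattern occurs $n$ times in $w(\pi)$. A \emph{local statistic} is a finite integer combination of the $\occ_v$. We say that it has \emph{peak type} if it differs from $\alpha\des+\beta\pk+\gamma n$ by a bounded function, for some integers $\alpha,\beta,\gamma$. It has \emph{descent type} if we can take $\beta=0$. The statistics $\pk$, $\lpk$, and $\udr$ have peak type, whereas $\occ_{\U\U\U}$ and $\occ_{\U\D\U}$ do not.

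We measure a formula by its \emph{length}, the number of homomorphisms it needs in order to treat all sizes up to $n$ (see Section \ref{ss-length}). By interpolation in $k$, formula \eqref{e-GZ} has length $n+1$. Our main results are these.
\begin{enumerate}
\item The joint distribution of all patterns of length at most $m\ge2$ over a symmetric set is a $(2^{m-1}-1)$-fold sum of plethystic substitutions (Theorem \ref{t-window}). The shortest formula has length $\Theta(n^{2^{m-1}-1})$ (Theorem \ref{t-optimal}). For $m=2$ the set may be arbitrary (Theorem \ref{t-two}).
\item A local statistic that is not of peak type requires length $\Omega(n^2)$ on symmetric sets and $2^{\Theta(n)}$ on arbitrary sets (Theorem \ref{t-converse}). So, up to a bounded error, single sums exist only for combinations of the statistics in \eqref{e-GZ}, and for every other local statistic the symmetry hypothesis is essential.
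\item If a local statistic $\st$ is not of descent type, then $(\st,\des,\maj)$ requires length $2^{\Theta(\sqrt n)}$ on symmetric sets (Theorem \ref{t-major}). In particular, no formula of polynomial length gives the distribution of $(\pk,\des,\maj)$.
\end{enumerate}

Our formulas build on known ideas. Lemma \ref{l-matrix} is a form of the run theorem of Gessel \cite{G77} and Jackson--Aleliunas \cite{JA}, which Zhuang \cite{Z16} extended to matrix weights. Ehrenborg and Jung \cite{EJ} used the exponential specialization of the associated determinant to study weighted descent patterns asymptotically over $\Sn$. Theorem \ref{t-two} is proved by enriched $P$-partitions \cite{Stem,Pet}. It is a bounded version of a product formula of Krob--Leclerc--Thibon \cite{KLT} and Novelli--Thibon \cite{NT}, and its case $q=1$ is closely related to the shuffle-compatibility of $(\pk,\des)$ and $(\lpk,\des)$ \cite{GZ18} and of $(\udr,\pk,\des)$ \cite{YY}. The principal new contribution is the lower bounds, for which we know of no precedent in this subject. They start from the classical catalecticant bound for sums of powers \cite{IK}.

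Section 2 sets up notation, and Section 3 proves the formulas. Section 4 shows that the number of summation indices is optimal. Section 5 proves the converse and applies it to shuffle-compatibility. Section 6 treats the major index, and Section 7 lists what remains open.

\section{Preliminaries}

\subsection{Symmetric and quasisymmetric functions}

We follow the notation of \cite[Chapter 7]{EC2}. Let $\Lambda\subset\QSym$ be the algebras of symmetric and quasisymmetric functions over a field of characteristic zero, which we enlarge when necessary. Let $\hat\Lambda$ be the algebra of symmetric functions of unbounded degree. Put $H(z)=\sum_k h_kz^k$ and $E(z)=\sum_k e_kz^k$, so that $H(z)E(-z)=1$.

For a word $w$ of length $n-1$, let $\Des(w)$ be the set of positions of its letters $\D$. Let $F_w$ be the fundamental quasisymmetric function of degree $n$ with this descent set, so that $Q(\Pi)=\sum_{\pi\in\Pi}F_{w(\pi)}$. The ribbon Schur function $r_w$ is the sum of $x_{i_1}\cdots x_{i_n}$ over all sequences in which $i_j>i_{j+1}$ exactly when $j\in\Des(w)$. For a composition $K$ of $n$, with set of proper partial sums $\Des(K)$, we have
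\begin{equation}\label{e-MK}
M_K=\sum_{\Des(w)\supseteq\Des(K)}(-1)^{|\Des(w)\setminus\Des(K)|}F_w,
\qquad h_K=\sum_{\Des(w)\subseteq\Des(K)}r_w .
\end{equation}
The product $F_{w(\pi)}F_{w(\pi')}$ is the sum of $F_{w(\pi'')}$ over the shuffles $\pi''$ of $\pi$ and $\pi'$, written on disjoint sets of letters. Every $f\in\Lambda$ without constant term satisfies $f=\sum_w\langle f,r_w\rangle F_w$ \cite{G84}.

We write $f^\perp$ for the adjoint of multiplication by $f\in\Lambda$. The operator $p_k^\perp$ is a derivation, and $p_k^\perp H(z)=z^kH(z)$. For integers $k_i$ and scalars $\xi_i$, the plethystic substitution $f[\sum_i k_i\xi_i]$ is the image of $f$ under $p_j\mapsto\sum_i k_i\xi_i^j$. It equals $\langle f,\prod_iH(\xi_i)^{k_i}\rangle$.

\subsection{Weights}

A \emph{weight} is a scalar-valued function $W$ on words. We extend it to a linear functional on $\QSym$ by $W(F_w)=W(w)$ and $W(1)=0$. Then $W(Q(\Pi))=\sum_{\pi\in\Pi}W(\pi)$, and
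\[
W(f)=\langle f,G_W\rangle\quad\text{for }f\in\Lambda,\qquad\text{where }G_W=\sum_wW(w)r_w .
\]
Given $d\times d$ matrices $U$ and $D$, let $T_w$ be the product obtained from $w$ by replacing $\U$ with $U$ and $\D$ with $D$. A \emph{matrix weight} is one of the form $W(w)=\va T_w\vb$, where $\va$ is a row vector and $\vb$ is a column vector. We always put $N=U-D$.

\begin{lem}\label{l-matrix}
Let $\mathcal H=\sum_{k\ge1}h_kN^{k-1}$ and $\mathcal E=\sum_{k\ge1}e_k(-N)^{k-1}$. Then
\[
\sum_wT_wr_w=(1-\mathcal HD)^{-1}\mathcal H=(1-\mathcal EU)^{-1}\mathcal E .
\]
\end{lem}

\begin{proof}
Replace each $U$ by $N+D$ and expand. By \eqref{e-MK}, the left side becomes
\[
\sum_Kh_K\,N^{K_1-1}DN^{K_2-1}D\cdots=\mathcal H+\mathcal HD\mathcal H+\cdots.
\]
For the second equality, note that $E(-N)\mathcal H=\mathcal E$ and $E(-N)=1-\mathcal EN$. Hence $E(-N)(1-\mathcal HD)=1-\mathcal EU$.
\end{proof}

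\subsection{The length of a formula}\label{ss-length}

Let $\ell_W(n)$ be the least $R$ for which there are algebra homomorphisms $\varphi_1,\dots,\varphi_R$ from $\Lambda$ to an extension of the ground field, and scalars $c_1,\dots,c_R$, such that
\begin{equation}\label{e-formula}
\sum_{\pi\in\Pi}W(\pi)=\sum_{i=1}^Rc_i\,\varphi_i(Q(\Pi))
\end{equation}
for all $1\le n'\le n$ and all symmetric $\Pi\subseteq\mathfrak S_{n'}$. Define $\ell^*_W(n)$ in the same way, using homomorphisms on $\QSym$ and arbitrary sets $\Pi$. Inverse descent classes give all the $r_w$, and singletons give all the $F_w$. So \eqref{e-formula} says that $W=\sum c_i\varphi_i$ in degrees $1,\dots,n$. A prefactor $c^{\,n'}$, like the one in \eqref{e-GZ}, can be absorbed into the $\varphi_i$.

Let $\rk_W(n)$ be the rank of the bilinear form $(f,g)\mapsto W(fg)$, where $f,g\in\Lambda$ have degree at most $n$ and $f$ has no constant term. Define $\rk_W^*(n)$ in the same way for $\QSym$.

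\begin{lem}\label{l-basic}
\begin{enumerate}
\item[\textup{(a)}] We have $\ell_W(2n)\ge\rk_W(n)$ and $\ell^*_W(2n)\ge\rk^*_W(n)$.
\item[\textup{(b)}] We have $\ell_W(n)\le2^{O(\sqrt n)}$ and $\ell_W^*(n)<2^n$.
\item[\textup{(c)}] The ranks do not increase when variables in $W$ are specialized. They are unchanged when $W(w)$ is multiplied by $c^{|w|+1}$ with $c\ne0$.
\item[\textup{(d)}] If each size $n'\le n$ has its own formula \eqref{e-formula} with $R$ terms, then there is a common formula with $n^2R$ terms.
\item[\textup{(e)}] Changing $W$ on finitely many words changes the ranks by $O(1)$ and the lengths by $O(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each form $\varphi_i(f)\varphi_i(g)$ has rank at most one, which gives (a). Evaluations at finitely many variables separate quasisymmetric functions, so they span the dual of any finite-dimensional subspace. Counting dimensions gives (b). Part (c) is clear. In degrees $1,\dots,n$, the projection onto degree $n'$ is a linear combination of $n$ scaling automorphisms $x_i\mapsto cx_i$. This gives (d). It also gives (e), because the change in $W$ is supported in boundedly many degrees.
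\end{proof}

By (d), the superpolynomial lower bounds below cannot be avoided by letting the formula depend on the size.

\section{General plethystic formulas}

\subsection{Patterns of length two over arbitrary sets}\label{ss-two}

For $\sigma,\tau\in\{\U,\D\}$ and $k\ge0$, take the alphabet $\bar0<0<\bar1<1<\dots<\bar k<k$. Remove $\bar0$ if $\sigma=\U$, and remove $k$ if $\tau=\D$. Give $i$ the weight $q^{k-i}$ and $\bar i$ the weight $yq^{k-i}$. Call a sequence $c_1\le\dots\le c_n$ \emph{admissible} for $w$ if, whenever $c_j=c_{j+1}$, this letter is barred exactly when $w_j=\D$. Let $\Theta_k^{\sigma\tau}(F_w)$ be the total weight of the admissible sequences.

Any labeling of the entries of a permutation by this alphabet is admissible for exactly one ordering of those entries. The shuffle rule therefore shows that $\Theta^{\sigma\tau}_k$ is an algebra homomorphism on $\QSym$. It sends $H(z)$ to the product of $(1-cz)^{-1}$ over the unbarred weights $c$ and of $1+cz$ over the barred weights $c$. Thus it is a plethystic substitution on $\Lambda$.

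\begin{thm}\label{t-two}
Let $\Pi\subseteq\Sn$ be any set, with $n\ge1$. Put $t_j=tq^j$, and extend each descent word by $w_0=\sigma$ and $w_n=\tau$. Then
\[
\sum_{k\ge0}\Theta_k^{\sigma\tau}(Q(\Pi))\,t^k=\frac{1}{(1-t_0)\cdots(1-t_n)}\sum_{\pi\in\Pi}\prod_{j=1}^n\omega_j(w_{j-1},w_j),
\]
where
\[
\begin{pmatrix}\omega_j(\U,\U)&\omega_j(\U,\D)\\ \omega_j(\D,\U)&\omega_j(\D,\D)\end{pmatrix}
=\begin{pmatrix}1+yt_{j-1}&yt_{j-1}+t_j\\1+y&y+t_j\end{pmatrix}.
\]
\end{thm}

\begin{proof}
Fix $w$. Let $c_0$ and $c_{n+1}$ be the smallest and largest letters of the alphabet, and let $g_j=|c_{j+1}|-|c_j|$, where $|\bar i|=|i|=i$. Then $k=\sum_{j=0}^ng_j$ and $\sum_{j=1}^n(k-|c_j|)=\sum_{j=0}^n jg_j$. (For $k=0$ and $(\sigma,\tau)=(\U,\D)$ the alphabet is empty and contributes nothing.)

Once the bars are chosen, the $g_j$ range independently. We need $g_j\ge1$ if $w_j=\U$ and $c_{j+1}$ is barred, or if $w_j=\D$ and $c_j$ is unbarred. Otherwise we need only $g_j\ge0$. Summing over the $g_j$ gives the denominator, together with one factor for each $j\in[n]$. If $c_j$ is barred, this factor is $yt_{j-1}$ or $y$, according as $w_{j-1}$ is $\U$ or $\D$. If $c_j$ is unbarred, it is $1$ or $t_j$, according as $w_j$ is $\U$ or $\D$. The two choices add up to $\omega_j(w_{j-1},w_j)$.
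\end{proof}

For $(\sigma,\tau)=(\D,\U)$, the case $y=0$ is \eqref{e-maj}. In the case $q=1$ the product is $(1+y)(1+yt)^{n-1}\tilde y^{\,\pk}\tilde t^{\,\des}$, and we obtain \eqref{e-GZ} without the symmetry hypothesis. The choice $(\U,\U)$ gives the formula for $(\lpk,\des)$ in the same way.

Still with $q=1$, the matrix $\Omega=(\omega_j)$ has determinant $y(1-t)^2$. Let $S$ be the $2\times2$ matrix of the four series in the theorem. For $n\ge2$, the $(\sigma,\tau)$ entry of $(1-t)^{n+1}\Omega^{-1}S\Omega^{-1}$ is the sum of $\prod_{j=2}^{n-1}\omega_j$ over the $\pi\in\Pi$ with $w_1=\sigma$ and $w_{n-1}=\tau$. This is the joint distribution of $(\des,\pk,w_1,w_{n-1})$, which determines that of $(\des,\pk,\lpk,\udr)$.

When $q=1$, the theorem also shows that $\Theta_k^{\D\U}(f)$ is a polynomial in $k$ of degree at most $\deg f$. By interpolation, the infinite sum may be replaced by $n+1$ terms. Since $\tilde y$ and $\tilde t$ are algebraically independent, Lemma \ref{l-basic} gives
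\begin{equation}\label{e-linear}
\ell^*_{\tilde y^{\pk}\tilde t^{\des}}(n)\le n+1,\qquad \rk_{y^{\alpha\des+\beta\pk}}(n)\le2n+1\quad(\alpha,\beta\in\mathbb Z).
\end{equation}

\subsection{Patterns of arbitrary length}\label{ss-window}

Suppose that $W$ is a matrix weight and that $N$ has distinct nonzero eigenvalues $\xi_1,\dots,\xi_d$. Let $Z$ be the matrix that acts as a variable $z_i$ on the $\xi_i$-eigenspace of $N$. Define
\[
\Phi(z_1,\dots,z_d)=\va\,(U-ZD)^{-1}(Z-1)\,\vb,\qquad\theta_i=z_i\frac{\partial}{\partial z_i}.
\]
The rational function $\Phi$ is regular at $\mathbf 1=(1,\dots,1)$.

\begin{thm}\label{t-general}
Let $\Pi\subseteq\Sn$ be symmetric, with $Q(\Pi)=\sum_\lambda c_\lambda p_\lambda$. Then
\begin{equation*}\tag{a}
\sum_{\pi\in\Pi}W(\pi)=\sum_{\lambda\vdash n}c_\lambda\prod_{j=1}^{l(\lambda)}\bigl(\xi_1^{\lambda_j}\theta_1+\dots+\xi_d^{\lambda_j}\theta_d\bigr)\,\Phi\,\Big|_{\mathbf 1}.
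\end{equation*}
If a Laurent polynomial $\sum_k\phi_kz_1^{k_1}\cdots z_d^{k_d}$ agrees with $\Phi$ through order $n$ at $\mathbf 1$, then
\begin{equation*}\tag{b}
\sum_{\pi\in\Pi}W(\pi)=\sum_k\phi_k\,Q(\Pi)[k_1\xi_1+\dots+k_d\xi_d].
\end{equation*}
\end{thm}

\begin{proof}
We have $N\mathcal H=H(N)-1$ and $N(1-\mathcal HD)=U-H(N)D$. So Lemma \ref{l-matrix} gives $G_W=\Phi(H(\xi_1),\dots,H(\xi_d))$. On such expressions $p_k^\perp$ acts as $\sum_i\xi_i^k\theta_i$, and taking the constant term is evaluation at $\mathbf 1$. This proves (a). Since $H(\xi_i)-1$ has no constant term, $G_W$ agrees with $\sum_k\phi_k\prod_iH(\xi_i)^{k_i}$ through degree $n$. This proves (b).
\end{proof}

Part (a) plays the role of the Eulerian polynomial expansions in \cite{GZ20}. We now count all patterns at once. Fix $m\ge2$ and put $d=2^{m-1}$. Take variables $y_v$ for the words $v$ of length $m$, and variables $a_u,b_u$ for the words $u$ of length $m-1$. If $w$ has prefix $u$ and suffix $u'$ of length $m-1$, put
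\[
W_m(w)=a_ub_{u'}\prod_{|v|=m}y_v^{\occ_v(w)} .
\]
For shorter words put $W_m(w)=0$. When $|w|\ge m-1$, this monomial determines $\occ_v(w)$ for all $|v|\le m$.

Index rows and columns by the words of length $m-1$. For each $v$ of length $m$, with prefix $u$ and suffix $u'$, put $y_v$ in position $(u,u')$ of $U$ or of $D$, according to the last letter of $v$. All other entries are zero. Let $P$ be the coordinate projection onto the words ending in $\U$. Then
\begin{equation}\label{e-proj}
U=NP,\qquad D=-N(1-P).
\end{equation}

A \emph{de Bruijn cycle} is a cyclic word of length $d$ containing each word of length $m-1$ exactly once. Fix one. The \emph{de Bruijn specialization} sets $a_u=b_u=1$, sets $y_v=1$ if $v$ occurs in the corresponding periodic word, and sets $y_v=0$ otherwise. It turns $N$ into a signed cyclic permutation matrix, with characteristic polynomial $z^d\pm1$. Hence the unspecialized $N$ has distinct nonzero eigenvalues, and $U+D=N(2P-1)$ is invertible.

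Let $\va=(a_u)(U+D)^{1-m}$ and $\vb=(b_u)$. If $|u|=m-1$, then $T_u$ is column $u$ of $(U+D)^{m-1}$, padded with zeros. So $\va T_u$ is $a_u$ times the $u$th unit vector, and $W_m(w)=\va T_w\vb$ for all $|w|\ge m-1$.

\begin{thm}\label{t-window}
For these matrices, $\Phi=\Phi_{-1}+\Phi_0+\Phi_1$, where $\Phi_s$ is homogeneous of degree $s$ and regular at $\mathbf 1$. Let $\sum_k\phi_{s,k}z_1^{k_1}\cdots z_{d-1}^{k_{d-1}}$ be the Taylor polynomial of degree $n$ of $\Phi_s(z_1,\dots,z_{d-1},1)$ at $(1,\dots,1)$. If $m\le n'\le n$ and $\Pi\subseteq\mathfrak S_{n'}$ is symmetric, then
\[
\sum_{\pi\in\Pi}W_m(\pi)=\sum_{s=-1}^1\ \sum_{\substack{k_1,\dots,k_{d-1}\ge0\\k_1+\dots+k_{d-1}\le n}}\phi_{s,k}\;Q(\Pi)\Bigl[s\xi_d+\sum_{i=1}^{d-1}k_i(\xi_i-\xi_d)\Bigr].
\]
\end{thm}

\begin{proof}
By \eqref{e-proj}, $U-ZD=N(P+Z(1-P))$. Write $Z$ in block form, listing the words that end in $\U$ first. Since $Z$ commutes with $N$, we get
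\[
\Phi=\va\begin{pmatrix}Z_{11}-Z_{12}Z_{22}^{-1}Z_{21}-1&Z_{12}Z_{22}^{-1}\\Z_{22}^{-1}Z_{21}&1-Z_{22}^{-1}\end{pmatrix}N^{-1}\vb .
\]
Every term has degree $-1$, $0$, or $1$. Now write $\Phi_s=z_d^s\,\Phi_s(z_1/z_d,\dots,z_{d-1}/z_d,1)$ and apply Theorem \ref{t-general} (b).
\end{proof}

A bound of polynomial size holds with no condition on the eigenvalues. It applies to $y^{\st}$ for every local statistic $\st$ (see Section \ref{ss-local}).

\begin{prop}\label{p-poly}
Every $d\times d$ matrix weight satisfies $\ell_W(n)\le\binom{n+d}{d}$.
\end{prop}

\begin{proof}
Reduce $\log H(z)=\sum_kp_kz^k/k$ modulo $z\det(z-N)$. The result is $\sum_{i=1}^d\zeta_iz^i$, where the $\zeta_i$ are linear in the $p_k$. By Lemma \ref{l-matrix} and the Cayley--Hamilton theorem, $G_W$ is a power series in the $\zeta_i$. Through degree $n$, it is therefore a polynomial of degree at most $n$ in the $\exp\zeta_i$. Each functional $\langle\,\cdot\,,\exp\sum k_i\zeta_i\rangle$ is a homomorphism.
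\end{proof}

\subsection{Cyclic permutations}

The set $\mathfrak C_n$ of $n$-cycles has $Q(\mathfrak C_n)=\frac1n\sum_{j\mid n}\mu(j)p_j^{n/j}$ \cite{GR}. So Theorem \ref{t-general} (a) gives the following extension of the results of \cite[Section 4]{GZ20}.

\begin{cor}
With $W$ and $\Phi$ as in Theorem \ref{t-general},
\[
\sum_{\pi\in\mathfrak C_n}W(\pi)=\frac1n\sum_{j\mid n}\mu(j)\,\frac{\partial^{n/j}}{\partial x^{n/j}}\,\Phi\bigl(\exp(x\xi_1^j),\dots,\exp(x\xi_d^j)\bigr)\Big|_{x=0}.
\]
\end{cor}

The proof uses only that $G_W=\Phi(H(\xi_1),\dots,H(\xi_d))$. For example, let $y$ mark the increasing runs of length at least $3$. The run theorem \cite[Theorem 1]{Z16} gives $1+G_W=\bigl(\sum_k(1-y)^k(h_{3k}-h_{3k+1})\bigr)^{-1}$. We may thus take $1+\Phi=3/\sum_i(1-\xi_i^{-1})z_i$, where the $\xi_i$ are the cube roots of $1-y$. For $n=4$ the corollary gives $\frac14((17+7y)-(1-y))=4+2y$. The two cycles with a long run are $2341$ and $4123$.

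\section{The number of summation indices}

\begin{thm}\label{t-optimal}
For every $m\ge2$, we have $\ell_{W_m}(n)=\Theta\bigl(n^{2^{m-1}-1}\bigr)$.
\end{thm}

The upper bound follows from Theorem \ref{t-window} and Lemma \ref{l-basic} (e). The lower bound comes from the poles of $G_W$.

\subsection{Poles and Gauss maps}

Let $W$ be a $d\times d$ matrix weight over $\C$, and put $\chi(z)=\det(z-N)$. Let $\mathcal A$ be the $d$-dimensional affine space of classes $\eta\in\C[z]/(z\chi(z))$ with $\eta(0)=1$. The invertible classes form a connected commutative algebraic group $\mathcal G$. It is the complement in $\mathcal A$ of the hyperplanes $\eta(\xi)=0$, where $\xi$ runs over the nonzero eigenvalues of $N$.

For $\eta\in\mathcal A$, let $\hat\eta$ be the value of $(1-\eta(z))/z$ at $z=N$. Put
\[
\Delta(\eta)=\det(1-\hat\eta U),\qquad\Delta^\vee(\eta)=\det(1+\hat\eta D),\qquad\Psi(\eta)=\va(1-\hat\eta U)^{-1}\hat\eta\,\vb .
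\]
Lemma \ref{l-matrix} and the computation in its proof show that
\begin{equation}\label{e-dual}
G_W=\Psi(E(-z)),\qquad\Delta(\eta)=\det\eta(N)\cdot\Delta^\vee(\eta^{-1})\quad(\eta\in\mathcal G).
\end{equation}
If we set $e_k=0$ for $k>d$, then $E(-z)$ becomes the general point of $\mathcal A$. So a rational function that is regular at $\eta=1$ is determined by its value at $E(-z)$.

Under evaluation at $E(-z)$, the operator $p_k^\perp$ corresponds to the vector field $\partial_k$ whose value at $\eta$ is $-z^k\eta$. These fields do not raise the degree of a polynomial on $\mathcal A$. The fields $\partial_1,\dots,\partial_d$ form a basis of the Lie algebra of $\mathcal G$.

Let $\Delta_0$ be an irreducible factor of $\Delta$ whose zero set $Y$ meets $\mathcal G$. The \emph{Gauss map} of $Y$ is the rational map $(\partial_1\Delta_0:\dots:\partial_d\Delta_0)$ from $Y$ to $\mathbb P^{d-1}$. Let $\delta(Y)$ be the dimension of its image.

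\begin{lem}\label{l-pole}
If $\Psi$ has a pole along $Y$, then $\rk_W(n)=\Omega(n^{\delta(Y)+1})$.
\end{lem}

\begin{proof}
Put $\delta=\delta(Y)$. Choose $k_0,\dots,k_\delta\le d$ such that the functions $\partial_{k_i}\Delta_0$ satisfy no homogeneous polynomial relation on $Y$. Let $f$ be a polynomial of total degree $l\ge1$ in $p_{k_0},\dots,p_{k_\delta}$, with top-degree part $f_l$. Let $f(\partial)$ be the corresponding differential operator.

Suppose that the pole of $\Psi$ has order $s$. The coefficient of $\Delta_0^{-s-l}$ in $f(\partial)\Psi$ is, on $Y$, a nonzero multiple of $f_l(\partial_{k_0}\Delta_0,\dots,\partial_{k_\delta}\Delta_0)$. Hence $f(\partial)\Psi\neq0$.

The function $f(\partial)\Psi$ is a polynomial of degree at most $d(l+1)$ divided by $\Delta^{l+1}$, and $\Delta(1)=1$. Setting $e_k=0$ for $k>d$, we see that $f^\perp G_W$ has a nonzero homogeneous component of degree at most $d^2(l+1)$. So $W(fg)=\langle g,f^\perp G_W\rangle\ne0$ for some $g$ of at most this degree. This holds for every nonconstant $f$, and $f$ has degree at most $dl$ in $\Lambda$. Therefore $\rk_W(d^2(l+1))\ge\binom{l+\delta+1}{\delta+1}-1$.
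\end{proof}

The next lemma is a version for tori of a classical fact about degenerate Gauss maps; compare \cite{GH}.

\begin{lem}\label{l-torus}
If $\mathcal G$ is a torus, then $Y\cap\mathcal G$ is stable under a subtorus of dimension at least $d-1-\delta(Y)$.
\end{lem}

\begin{proof}
Put $\delta=\delta(Y)$. In logarithmic coordinates near a general point, $Y$ is the graph of a function $\phi(x)$ of $x\in\C^{d-1}$. The Gauss map is $\nabla\phi$, and it has constant rank $\delta$. Write $\nabla\phi=g(s)$, where $s\in\C^\delta$ labels the fibers and $g$ is an immersion.

The function $\phi^*=x\cdot g-\phi$ has differential $x\cdot dg$, so it depends only on $s$. On each fiber, $x$ satisfies the $\delta$ independent linear equations $x\cdot\partial g/\partial s_i=\partial\phi^*/\partial s_i$, and $\phi=x\cdot g-\phi^*$ is affine in $x$. So for every $\eta$ in a nonempty open piece of $Y$, the set $Y$ contains $\eta\exp V$ for some linear space $V$ of dimension $d-1-\delta$.

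The Zariski closure of $\exp V$ is a subtorus of at least this dimension. There are only countably many subtori $\mathcal K$, and each set $\{\eta\in Y\cap\mathcal G:\eta\mathcal K\subseteq Y\}$ is Zariski closed. By Baire's theorem, one of these sets, with $\dim\mathcal K\ge d-1-\delta$, is all of $Y\cap\mathcal G$.
\end{proof}

\subsection{The de Bruijn specialization}

\begin{proof}[Proof of Theorem \ref{t-optimal}]
By Lemma \ref{l-basic}, it suffices to prove that $\rk_W(n)=\Omega(n^{d-1})$ for the matrix weight $W$ given by the de Bruijn specialization. Here $N$ is orthogonal with distinct eigenvalues, and $\mathcal G$ is a torus with coordinates $z_i=\eta(\xi_i)$. By \eqref{e-proj},
\[
\Delta=\det(1-P+ZP)=\det Z_{11}.
\]
This polynomial is homogeneous and has degree at most one in each $z_i$.

We claim that if $c\in\mathbb R^d$ and $\log\Delta(e^{sc_1},\dots,e^{sc_d})$ is linear in $s$, then all the $c_i$ are equal. Let $C$ be the Hermitian matrix that acts as $c_i$ on the $\xi_i$-eigenspace. The second derivative at $s=0$ is $\tr((C^2)_{11})-\tr(C_{11}^2)=\tr(C_{12}C_{12}^*)$. So $C_{12}=0$. Thus $C$ commutes with $P$ as well as with $N$, and hence with $U$ and $D$. Now $U^{m-1}$ has a single nonzero entry, and $U+D$ is a cyclic permutation matrix. Together they generate all matrices, so $C$ is scalar. This proves the claim.

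In a proper factorization of $\Delta$, the factors would be homogeneous in disjoint sets of variables, contradicting the claim. So $\Delta$ is irreducible. It is not a single variable, again by the claim, so its zero set $Y$ meets $\mathcal G$. A one-parameter subgroup stabilizing $Y$ multiplies $\Delta$ by a character, so it is diagonal by the claim. Lemma \ref{l-torus} now gives $\delta(Y)\ge d-2$.

If $\Psi$ had no pole along $Y$, it would be a polynomial. Then $\Psi((1-xz)^m)=\sum_wW(w)r_w(1^m)x^{|w|+1}$ would be a polynomial in $x$. But all its terms are nonnegative, and every factor $w$ of the periodic de Bruijn word contributes a positive term, because $w$ has at most $m-1$ consecutive letters $\D$. So $\Psi$ has a pole along $Y$, and Lemma \ref{l-pole} completes the proof.
\end{proof}

\section{A converse for peaks and descents}

\begin{thm}\label{t-converse}
Let $\st$ be a local statistic that is not of peak type, and let $W=y^{\st}$. Then
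\[
\textup{(a)}\quad\ell_W(n)=\Omega(n^2),\qquad\qquad\textup{(b)}\quad\ell^*_W(n)=2^{\Theta(n)}.
\]
\end{thm}

By \eqref{e-linear}, both conclusions fail for the joint distribution of $\pk$ and $\des$. We prove the lower bounds for the ranks, so they also hold for any joint distribution that specializes to $W$. From now on, we take $y$ to be a positive transcendental number.

\subsection{Local statistics as matrix weights}\label{ss-local}

Let $\st=\sum_vc_v\occ_v$ be any local statistic, with $c_v=0$ for $|v|>m$, where $m\ge2$. Subtracting a multiple of $n$ does not change the ranks, so we assume that $\st(\U^j)$ is eventually constant.

Index rows and columns by the words $u$ of length less than $m$. For a letter $\mathtt x$, row $u$ of $T_{\mathtt x}$ has one nonzero entry. It lies in the column of the longest suffix of $u\mathtt x$ of length less than $m$. It equals $y^c$, where $c$ is the sum of $c_v$ over all suffixes $v$ of $u\mathtt x$. Then $y^{\st(w)}=\va T_w\vb$, where $\va$ is $y^{c_\emptyset}$ times the unit vector at the empty word and $\vb$ has all entries $1$.

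The graphs of $U$ and $D$ each contain just one cycle, which is a loop. Hence
\begin{equation}\label{e-line}
\Delta(1-xz)=\det(1-xU)=1-x,\qquad\Delta^\vee(1-xz)=\det(1+xD)=1+\vartheta x,
\end{equation}
with $\vartheta>0$. Let $\vl$ be the unit row vector at $\U^{m-1}$. Reading $\U^{m-1}$ always leads to this index, so there is a positive column vector $\vr$ with
\[
U^{m-1}=\vr\vl,\qquad\vl\vr=1,\qquad\vl U=\vl,\qquad U\vr=\vr .
\]

Define $\bst$ on finite sets of integers by $\vl T_w\vr=y^{\bst(\Des(w))}$ and translation invariance. Then $\bst(\Des(w))-\st(w)$ is bounded. Moreover, $\bst(S\cup S')=\bst(S)+\bst(S')$ when $\min S'-\max S\ge m$. Let $\lambda(S)$ be the partition formed by the sizes of the maximal intervals in $S$. Then $\overline{\des}(S)=|S|$ and $\overline{\pk}(S)=l(\lambda(S))$. We write $\overline W$, $\overline G$, and $\overline\Psi$ for the analogues of $W$, $G_W$, and $\Psi$ with $\vl,\vr$ in place of $\va,\vb$.

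Normalize the irreducible factors of $\Delta$ to take the value $1$ at $\eta=1$. By \eqref{e-line}, exactly one of them, $\Delta_0$, restricts to $1-x$ on the line $\eta=1-xz$. It is a simple factor, and the other factors restrict to $1$. Let $Y$ be its zero set. Both $\Psi$ and $\overline\Psi$ have a simple pole along $Y$, since neither restricts to a polynomial on this line.

By Hensel's lemma, there is a unique $\rho\in\hat\Lambda$ with constant term $1$ such that $\Delta$, or equivalently $\Delta_0$, vanishes at $(1-\rho z)E(-z)$. Let $J_n\in\hat\Lambda$ be the coefficient of $x^n$ in $\overline G(x,x_1,x_2,\dots)$.

\begin{lem}\label{l-growth}
For each $j$ there is a $C\in\hat\Lambda$ with constant term $1$ such that $J_n\equiv C\rho^{-n}$ through degree $j$, for all large $n$.
\end{lem}

\begin{proof}
The series $\overline G(x,x_1,\dots)$ is a polynomial in $x$ over $\hat\Lambda$ divided by $\Delta((1-xz)E(-z))$. This denominator is $1-x/\rho$ times a polynomial in $x$ that equals $1$ in degree zero. Through degree $j$, the inverse of the latter polynomial is again a polynomial in $x$. So the series is congruent to a polynomial divided by $1-x/\rho$. Finally, $J_n$ has constant term $1$ for $n\ge1$.
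\end{proof}

Regard $x$ as the largest letter, and call the other letters \emph{small}. Then $J_n$ enumerates sequences with $n$ largest letters, where a sequence with descent set $S$ has weight $y^{\bst(S)}$. Every descent is followed by a small letter. This gives the following observation.
\begin{quote}
$(*)$ A sequence with $j$ small letters has at most $j$ descents. Those with exactly $j$ descents, forming a given set $S\subseteq[n+j-1]$, have generating function $e_{\lambda(S)}$.
\end{quote}
In particular, $J_n=1+(1+ny^{\bst(\{0\})})e_1+\cdots$, so $\rho\ne1$. It follows that $Y$ meets $\mathcal G$. Otherwise $\Delta_0$ would be one of the forms $\eta(\xi)$, necessarily with $\xi=1$, and $\rho$ would equal $1$.

\subsection{Statistics with a constant Gauss map}

\begin{prop}\label{p-rigid}
If $\delta(Y)=0$, then $\st$ has peak type.
\end{prop}

The first step is to show that $\rho$ has only two free parameters.

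\begin{lem}\label{l-mobius}
If $\delta(Y)=0$, then there is a polynomial $\Gamma(x)=1-\Gamma_1x+\Gamma_2x^2$ with $\Gamma(1)\neq0$ such that
\begin{equation}\label{e-rho}
\int_1^\rho\frac{dx}{\Gamma(x)}+\sum_{i\ge1}\int_0^{x_i}\frac{dx}{\Gamma(x)}=0
\end{equation}
as formal series. Consequently, $\rho$ is determined by the coefficients of $e_1$ and $e_2$ in its expansion in the basis $e_\lambda$.
\end{lem}

\begin{proof}
Since the Gauss map is constant, a hyperplane $\mathfrak h$ in the Lie algebra of $\mathcal G$ is everywhere tangent to $Y$. So $Y\cap\mathcal G$ is stable under the Zariski closure $\mathcal K$ of $\exp\mathfrak h$. Thus $\mathcal K$ is a connected subgroup of codimension one, and $Y\cap\mathcal G$ is a coset of it.

By the Chinese remainder theorem, $\mathcal G$ is the product of a torus and a vector group. The coordinates of the torus are the values $\eta(\xi)$ at the nonzero roots $\xi$ of $z\chi(z)$. The coordinates of the vector group are the derivatives $(\log\eta)^{(i)}(\xi)$ at all the roots, where $i\ge1$ is less than the multiplicity of $\xi$. Hence $\mathcal K$ is the kernel of a homomorphism $\psi$ of one of two kinds: a Laurent monomial in the first coordinates, or a linear form in the second. We have $Y\cap\mathcal G=\{\psi=\tau\}$ for some $\tau$. The inverse coset is $\{\psi=\tau^\vee\}$, where $\tau^\vee=\tau^{-1}$ in the first case and $\tau^\vee=-\tau$ in the second.

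Write $\psi=A/B$ in lowest terms on $\mathcal A$, with $B$ a product of forms $\eta(\xi)$. If $\psi$ involves the nonzero root $\xi$, then $\eta(\xi)$ divides exactly one of $A$ and $B$. If it does not, then $A$ and $B$ do not depend on the coordinate $\eta(\xi)$. In both cases $\eta(\xi)$ divides neither $A-\tau B$ nor $A-\tau^\vee B$. On $\mathcal G$, each of these polynomials vanishes simply on one coset of $\mathcal K$ and nowhere else, so each is irreducible. Therefore $A-\tau B$ is a nonzero multiple of $\Delta_0$. By \eqref{e-dual}, $A-\tau^\vee B$ divides $\Delta^\vee$.

Let $A(x)$ and $B(x)$ be the restrictions to the line $\eta=1-xz$. By \eqref{e-line},
\[
A(x)-\tau B(x)=c(1-x)\quad(c\ne0),\qquad A(x)-\tau^\vee B(x)\ \text{ divides }\ 1+\vartheta x .
\]
Since $\vartheta>0$, the two left sides are linearly independent. So $A(x)$ and $B(x)$ are linearly independent and have degree at most one. Thus $F(x)=\psi(1-xz)$ is a nonconstant M\"obius function, with $B(1)\ne0$ and $F(1)=\tau$.

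In the first case, $(\log F)'$ is a constant multiple of $1/(A(x)B(x))$, and $\rho$ satisfies $F(\rho)\prod_iF(x_i)=F(1)$. In the second case, $F'$ is a constant multiple of $1/B(x)^2$, and $\rho$ satisfies $F(\rho)+\sum_iF(x_i)=F(1)$. Both equations have the form \eqref{e-rho}.

Equation \eqref{e-rho} determines $\rho$ from $\Gamma$. It gives $\rho=1-\Gamma(1)(p_1+\Gamma_1p_2/2)+c'p_1^2+\cdots$ for some $c'$. Since $p_2=e_1^2-2e_2$, the coefficients of $e_1$ and $e_2$ are $-\Gamma(1)$ and $\Gamma(1)\Gamma_1$. These determine $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-rigid}]
Choose integers $\alpha,\beta$ such that $\st'=\alpha\des+\beta\pk$ satisfies $\bst'=\bst$ on $\{0\}$ and on $\{0,1\}$. We use primes for the objects attached to $\st'$. By \eqref{e-linear} and Lemma \ref{l-pole}, we have $\delta(Y')=0$. So Lemma \ref{l-mobius} applies to both $\rho$ and $\rho'$.

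It suffices to show that $\epsilon=\bst-\bst'$ vanishes. Suppose not, and let $j\ge2$ be the least size of a set on which $\epsilon$ is nonzero. Let $\mathcal S$ be the family of such $j$-sets with minimum $0$. By additivity and the minimality of $j$, consecutive elements of these sets differ by less than $m$. So $\mathcal S$ is finite. Put
\[
\Xi=\sum_{S\in\mathcal S}y^{\bst'(S)}\bigl(y^{\epsilon(S)}-1\bigr)e_{\lambda(S)} .
\]
By $(*)$, through degree $j$ and for large $n$, the difference $J_n-J_n'$ is $n\Xi$ plus a term of degree $j$ that does not depend on $n$. The same is then true of $\log J_n-\log J'_n$. By Lemma \ref{l-growth}, $\log(\rho'/\rho)\equiv\Xi$, and hence $\rho'-\rho\equiv\Xi$, through degree $j$.

By the choice of $\alpha$ and $\beta$, neither $e_1$ nor $e_2$ occurs in $\Xi$. So $\rho=\rho'$ by Lemma \ref{l-mobius}, and thus $\Xi=0$. Now $\bst'(S)$ depends only on $\lambda(S)$. Hence for each partition $\lambda$, the sum of $y^{\epsilon(S)}-1$ over the $S\in\mathcal S$ with $\lambda(S)=\lambda$ is zero. As $y$ is transcendental and each $\epsilon(S)$ is a nonzero integer, $\mathcal S$ must be empty. This is a contradiction.
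\end{proof}

\begin{proof}[Proof of Theorem \ref{t-converse} \textup{(a)}]
Proposition \ref{p-rigid} gives $\delta(Y)\ge1$. Apply Lemmas \ref{l-pole} and \ref{l-basic} (a).
\end{proof}

\subsection{Arbitrary sets and shuffle-compatibility}

Identify $F_w$ with $w$. The quasisymmetric functions without constant term then form the free algebra $\mathcal F=\C\langle\U,\D\rangle$ under concatenation, and $w\mapsto T_w$ extends to a representation $T$ of $\mathcal F$. In this subsection we write $*$ for the product of $\QSym$.

To compute $w'*w$, shuffle a permutation with descent word $w'$ into a permutation on smaller letters with descent word $w$. The first permutation is cut into segments, and these go, in order, into distinct gaps of the second. A segment with descent word $v$ either replaces a letter of $w$ by $\U v\D$, or is attached in front as $v\D$, or is attached at the end as $\U v$.

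Cutting into segments is the coproduct of $\QSym$, which acts on the monomial basis by deconcatenating compositions. So the same rule computes $M_K*w$: we cut $K$ into consecutive pieces $K'$ and use $M_{K'}\in\mathcal F$ in place of $v$. In particular, since $p_k=M_{(k)}$,
\begin{equation}\label{e-insert}
p_k*g=\mathfrak d_k(g)+p_k\D g+g\U p_k\qquad(g\in\mathcal F),
\end{equation}
where $\mathfrak d_k$ is the derivation of $\mathcal F$ that sends both $\U$ and $\D$ to $\U p_k\D$.

\begin{proof}[Proof of Theorem \ref{t-converse} \textup{(b)}]
The upper bound is Lemma \ref{l-basic} (b). For the lower bound, let $I=\ker T$. Define linear functionals on $I$ by $\Lambda_k(g)=\vl\,T(\mathfrak d_kg)\,\vr$ for $1\le k\le d$.

Suppose that $\sum_kc_k\Lambda_k=0$, and put $f=\sum_kc_kp_k$. By \eqref{e-insert}, the functional $g\mapsto\overline W(f*g)$ vanishes on the ideal $I$. So it is a linear function of $T(g)$. By Lemma \ref{l-matrix}, $f^\perp\overline G$ is then a constant plus a linear combination of entries of $(1-\mathcal EU)^{-1}\mathcal E$. Hence $\sum_kc_k\partial_k\overline\Psi$ has at most a simple pole along $Y$. Since $\overline\Psi$ itself has a simple pole there, $\sum_kc_k\partial_k\Delta_0$ vanishes on $Y$.

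By Proposition \ref{p-rigid} the Gauss map is not constant, so the vectors $(c_k)$ with this property form a space of codimension at least two. Therefore two of the functionals, say $\Lambda_{k(0)}$ and $\Lambda_{k(1)}$, are linearly independent. Choose $g_0,g_1\in I$ dual to them. For $\epsilon\in\{0,1\}^j$, put
\[
f_\epsilon=M_{(k(\epsilon_1),\dots,k(\epsilon_j))},\qquad g_\epsilon=\U^{m-1}g_{\epsilon_1}\U^{m-1}\cdots\U^{m-1}g_{\epsilon_j}\U^{m-1}.
\]

Expand $f_\epsilon*g_{\epsilon'}$ by the insertion rule, and group the terms according to which parts of the composition go into which factor of $g_{\epsilon'}$. A group in which some $g_{\epsilon'_i}$ receives nothing lies in $I$. There are $j$ such factors and only $j$ parts, so in the one remaining group each factor receives exactly one part. Since $U^{m-1}=\vr\vl$, we get
\[
W(f_\epsilon*g_{\epsilon'})=(\va\vr)(\vl\vb)\prod_{i=1}^j\Lambda_{k(\epsilon_i)}(g_{\epsilon_i'}).
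\]
This is an invertible diagonal matrix of size $2^j$. All the degrees involved are $O(j)$, so $\rk^*_W(n)\ge2^{\Omega(n)}$.
\end{proof}

A statistic $\operatorname{St}$ is \emph{shuffle-compatible} if its distribution over the shuffles of disjoint permutations $\pi$ and $\pi'$ depends only on $\operatorname{St}(\pi)$, $\operatorname{St}(\pi')$, and the two lengths \cite{GZ18}.

\begin{cor}
Let $\operatorname{St}$ be a shuffle-compatible statistic that, together with the length, determines a local statistic not of peak type. Then $\operatorname{St}$ takes $2^{\Omega(n)}$ values on permutations of length at most $n$. In particular, every component of a shuffle-compatible tuple of local statistics has peak type.
\end{cor}

\begin{proof}
Let $\st$ be the local statistic, and put $W=y^{\st}$. The value $W(F_{w(\pi)}*F_{w(\pi')})$ depends on $\pi$ only through its length and $\operatorname{St}(\pi)$. So $\rk_W^*(n)$ is at most $n$ times the number of values of $\operatorname{St}$. A tuple of local statistics takes only polynomially many values.
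\end{proof}

\section{The major index}

Theorem \ref{t-two} contains both \eqref{e-maj} and \eqref{e-GZ}, but its weights do not record $\pk$ and $\maj$ separately. This is unavoidable.

\begin{thm}\label{t-major}
Let $\st$ be a local statistic that is not of descent type, for example $\pk$, $\lpk$, or $\udr$. Let $W=y^{\st}t^{\des}q^{\maj}$. Then $\ell_W(n)=2^{\Theta(\sqrt n)}$.
\end{thm}

We keep the notation of Section \ref{ss-local} and work in $\C(q)[[t]]$, with $t_i=tq^i$. Subtracting a multiple of $\des$ from $\st$ only rescales $t$, so we assume that $\bst(\{0\})=0$. Let $\nu\ge2$ be the least size of a set $S$ with $\bst(S)\ne0$. It exists because $\st$ is not of descent type. Put $N(t)=U-tD$, and for $j\ge0$ put $k_j=(j+1)(m-1)$.

\begin{lem}\label{l-long}
There are a column vector $\vr(t)$ and a row vector $\vl(t)$ of power series, with constant terms $\vr$ and $\vl$, such that for all $i$, $j$, and $k\ge k_j$,
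\[
N(t_{i+1})\cdots N(t_{i+k})\equiv\vr(t_i)\,\vl(t_{i+k})\pmod{t^{j+1}}.
\]
\end{lem}

\begin{proof}
Solve $\vr(t)=N(tq)\vr(tq)$ and $\vl(tq)=\vl(t)N(tq)$ coefficient by coefficient. This is possible because the only eigenvalues of $U$ are $0$ and $1$, so that $1-q^sU$ and $q^s-U$ are invertible for $s\ge1$. The scalar $\vl(t)\vr(t)$ is invariant under $t\mapsto tq$, so it equals $1$.

The idempotents $P_i=\vr(t_i)\vl(t_i)$ satisfy $P_iN(t_{i+1})=N(t_{i+1})P_{i+1}$. Hence the difference of the two sides in the lemma is $\prod_{s=i+1}^{i+k}(1-P_{s-1})N(t_s)$. At $t=0$, any $m-1$ consecutive factors multiply to $(1-\vr\vl)U^{m-1}=0$. So the product is divisible by $t^{j+1}$.
\end{proof}

Let $K$ be a composition of $n$. By \eqref{e-MK}, $W(M_K)=\va X_1\cdots X_{n-1}\vb$, where $X_i=t_iD$ for $i\in\Des(K)$ and $X_i=N(t_i)$ otherwise. If every part of $K$ exceeds $k_j$, then Lemma \ref{l-long} gives
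\begin{equation}\label{e-factor}
W(M_K)\equiv a(t)\,b(t_n)\prod_{i\in\Des(K)}\kappa(t_i)\pmod{t^{j+1}}.
\end{equation}
Here $a(t)=\va\,\vr(t)$ and $b(t)=\vl(t/q)\,\vb$ have nonzero constant terms, and $\kappa(t)=t\,\vl(t/q)D\,\vr(t)$. We use subscripts for the coefficients of these series.

\begin{lem}\label{l-kappa}
The series $\tilde\kappa=\kappa/(1+\kappa)$ has $\tilde\kappa_1\ne0$ and $\tilde\kappa_\nu\ne0$.
\end{lem}

\begin{proof}
The series $\kappa$ does not involve $\va$ or $\vb$, so we may replace these by $\vl$ and $\vr$. Take $i$ and $n-i$ large. Let $Z^+$ be the sum of $y^{\bst(S)}\prod_{s\in S}(-t_s)$ over the sets $S\subseteq[n-1]$ containing $i$, and let $Z^-$ be the sum over the other subsets. The values of the weight on $M_{(n)}$ and $M_{(i,n-i)}$ are $Z^++Z^-$ and $-Z^+$. So \eqref{e-factor} gives $\tilde\kappa(t_i)\equiv-Z^+/Z^-$ modulo $t^{\nu+1}$. Since $\bst$ vanishes on sets of size less than $\nu$,
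\[
\tilde\kappa(t_i)\equiv t_i-(-t)^\nu\sum_{S\ni i,\ |S|=\nu}\bigl(y^{\bst(S)}-1\bigr)\prod_{s\in S}q^s\pmod{t^{\nu+1}}.
\]
Some $\bst(S)$ in this sum is nonzero, and $y$ is transcendental. So the sum is nonzero even at $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-major}]
The upper bound is Lemma \ref{l-basic} (b). For the lower bound, fix $j\ge1$. Let $f$ be a polynomial without constant term in the $p_k$ with $k>k_j$. Then \eqref{e-factor} applies to every $M_K$ that occurs in $f$.

For a set $B=\{\beta_1>\dots>\beta_k\}$ of nonnegative integers, write $f(q^B)=f(q^{\beta_1},\dots,q^{\beta_k})$ and
\[
c_B=a(t)\,t^{\beta_1}b_{\beta_k}\prod_{s=1}^{k-1}\kappa_{\beta_s-\beta_{s+1}} .
\]
If $K$ has $k$ parts, then expanding $b$ and $\kappa$ in \eqref{e-factor} gives $W(M_K)\equiv\sum_{|B|=k}c_B\prod_sq^{\beta_sK_s}$. Multiply by the coefficient of $M_K$ in $f$, and sum over $K$. The coefficient of $c_B$ is then the part of $f(q^B)$ in which every variable occurs. By inclusion--exclusion,
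\begin{equation}\label{e-subsets}
W(f)\equiv\sum_{\emptyset\ne A\subseteq\{0,\dots,j\}}\tilde c_A\,f(q^A)\pmod{t^{j+1}},\qquad\tilde c_A=\sum_{A\subseteq B\subseteq\{0,\dots,j\}}(-1)^{|B\setminus A|}c_B .
\end{equation}

If $A$ contains $0$ and $j$, then each $B$ arises by subdividing the gaps of $A$. Since $\tilde\kappa=\kappa-\kappa^2+\cdots$, we get
\[
\tilde c_A\equiv a_0b_0\,t^j\prod_g\tilde\kappa_g\pmod{t^{j+1}},
\]
where $g$ runs over the differences of consecutive elements of $A$. Let $\mathcal B$ be the family of such sets $A$ in which every difference is $1$ or $\nu$. For these sets the product is nonzero, by Lemma \ref{l-kappa}. Concatenating the blocks $(1,\nu)$ and $(\nu,1)$ shows that $|\mathcal B|\ge2^{\lfloor j/(\nu+1)\rfloor}$.

By the Vandermonde determinant, for each $0\le s\le j$ there is a linear combination $\varepsilon_s$ of $p_{k_j+1},\dots,p_{k_j+j+1}$ such that, for $B\subseteq\{0,\dots,j\}$, the value $\varepsilon_s(q^B)$ is $1$ if $s\in B$ and $0$ otherwise. For $A\in\mathcal B$, put
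\[
f_A=\prod_{s\in A}\varepsilon_s\prod_{s\in\{0,\dots,j\}\setminus A}(1-\varepsilon_s).
\]
Then $f_A$ has degree $O(j^2)$ and no constant term. The value $f_A(q^B)$ is $1$ if $B=A$ and $0$ otherwise. By \eqref{e-subsets}, the matrix $\bigl(t^{-j}W(f_Af_{A'})\bigr)_{A,A'\in\mathcal B}$ is congruent modulo $t$ to an invertible diagonal matrix. So $\rk_W(n)\ge|\mathcal B|$ for some $n=O(j^2)$, and hence $\rk_W(n)\ge2^{\Omega(\sqrt n)}$.
\end{proof}

\section{Conclusion}

Every local statistic has a plethystic formula of polynomial length on symmetric sets, and for the joint distribution of all patterns up to a given length we have found the exact exponent. Up to a bounded error, the formula of Gessel and Zhuang already covers every local statistic with a formula of subquadratic length, and every local statistic with a formula of subexponential length on arbitrary sets. In the same sense, \eqref{e-maj} covers every local statistic that can be joined to $(\des,\maj)$ in a formula of polynomial length.

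Three questions are not settled here. First, we have not determined the exponent of each individual local statistic. This includes the effect of a bounded correction on the length for a statistic of peak type. Second, the polynomial lower bounds in Theorems \ref{t-optimal} and \ref{t-converse} (a) concern formulas that treat all sizes up to $n$ together, as \eqref{e-GZ} does. We do not know whether they hold with the same exponents for each size separately. Third, the proof of Theorem \ref{t-major} uses the variable $t$, and it would be interesting to treat $(\pk,\maj)$ without $\des$.

\begin{thebibliography}{99}\small

\bibitem{EJ} R. Ehrenborg and J. Jung, \emph{Descent pattern avoidance}, Adv. in Appl. Math. \textbf{49} (2012), 375--390.

\bibitem{G77} I. M. Gessel, \emph{Generating functions and enumeration of sequences}, Ph.D. thesis, Massachusetts Institute of Technology, 1977.

\bibitem{G84} I. M. Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Contemp. Math. \textbf{34} (1984), 289--317.

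\bibitem{GR} I. M. Gessel and C. Reutenauer, \emph{Counting permutations with given cycle structure and descent set}, J. Combin. Theory Ser. A \textbf{64} (1993), 189--215.

\bibitem{GZ18} I. M. Gessel and Y. Zhuang, \emph{Shuffle-compatible permutation statistics}, Adv. Math. \textbf{332} (2018), 85--141.

\bibitem{GZ20} I. M. Gessel and Y. Zhuang, \emph{Plethystic formulas for permutation enumeration}, Adv. Math. \textbf{375} (2020), 107370; arXiv:2001.00654.

\bibitem{GZ23} I. M. Gessel and Y. Zhuang, \emph{Two-sided permutation statistics via symmetric functions}, arXiv:2306.15785.

\bibitem{GH} P. Griffiths and J. Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 355--452.

\bibitem{IK} A. Iarrobino and V. Kanev, \emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Mathematics, vol. 1721, Springer, 1999.

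\bibitem{JA} D. M. Jackson and R. Aleliunas, \emph{Decomposition based generating functions for sequences}, Canad. J. Math. \textbf{29} (1977), 971--1009.

\bibitem{KLT} D. Krob, B. Leclerc, and J.-Y. Thibon, \emph{Noncommutative symmetric functions II: Transformations of alphabets}, Internat. J. Algebra Comput. \textbf{7} (1997), 181--264.

\bibitem{NT} J.-C. Novelli and J.-Y. Thibon, \emph{Superization and $(q,t)$-specialization in combinatorial Hopf algebras}, arXiv:0803.1816.

\bibitem{Pet} T. K. Petersen, \emph{Enriched $P$-partitions and peak algebras}, Adv. Math. \textbf{209} (2007), 561--610.

\bibitem{EC2} R. P. Stanley, \emph{Enumerative Combinatorics, vol. 2}, Cambridge University Press, 1999.

\bibitem{Stem} J. R. Stembridge, \emph{Enriched $P$-partitions}, Trans. Amer. Math. Soc. \textbf{349} (1997), 763--788.

\bibitem{Tri} R. Tripathi, \emph{Analysis of the asymmetric shelf shuffle}, arXiv:2606.18047.

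\bibitem{YY} L. Yang and S. H. F. Yan, \emph{On a conjecture concerning the shuffle-compatible permutation statistics}, arXiv:2201.06784.

\bibitem{Z16} Y. Zhuang, \emph{Counting permutations by runs}, J. Combin. Theory Ser. A \textbf{142} (2016), 147--176.

\end{thebibliography}

\end{document}
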